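\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition. }}{\par\medskip}

\title{The distribution of sandpile groups of sparse and of nearly complete random graphs}
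\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wood found the limiting distribution of the Sylow $p$-subgroup of the sandpile group of $G(n,q)$ for fixed $q$. We determine exactly the sequences $q=q(n)$ for which her limit holds. At the sparse end the only condition is $nq\to\infty$. At the dense end there is a threshold that depends on $n$ modulo $p$. When $nq\to d$, for any constant $d>1$, we prove that there is a different limiting distribution, and we identify it. In particular we find the limiting probability that $p$ divides the number of spanning trees of the giant component. The results hold jointly for finitely many primes and include the duality pairing.
\end{abstract}

\maketitle

\section{Introduction}

The sandpile group $S_\Gamma$ of a finite graph $\Gamma$ is the torsion subgroup of the cokernel of its Laplacian $L_\Gamma$. For connected $\Gamma$ its order is the number of spanning trees, and in general it is the direct sum of the sandpile groups of the components. Write $S_{\Gamma,p}$ for its Sylow $p$-subgroup. Proving a conjecture of Clancy, Leake, and Payne \cite{CLP}, Wood \cite{Wood} showed that for an Erd\H{o}s--R\'enyi graph $\Gamma\in G(n,q)$ with $0<q<1$ fixed, and every finite abelian $p$-group $G$,
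\begin{equation}\label{E:Wood}
\lim_{n\to\infty}\P(S_{\Gamma,p}\simeq G)=
\frac{\#\{\text{symmetric, bilinear, perfect }G\times G\to\C^*\}}{|G||\Aut(G)|}\prod_{i\ge1}(1-p^{1-2i}).
\end{equation}
She asked what happens for sparser and for denser graphs. Jung, Lee, and Yu \cite{JLY} recently proved \eqref{E:Wood} when $\min(q,1-q)\geq c\log n/n$ for a constant $c>1$. In this paper we find the exact range in which \eqref{E:Wood} holds, and we find the law that replaces it when the average degree is bounded.

The threshold at the dense end is defined by eigenvectors of trees. For $a\in\F_p$, an \emph{$a$-tree} is a finite tree $T$ with a non-zero function $f:V(T)\to\F_p$ such that $L_Tf=af$ and every edge meets $\supp f$. A suitable star is an $a$-tree. A vertex outside the support has at least two neighbors, so there are only finitely many $a$-trees with a given support size. Let $s_a$ be the least support size of an $a$-tree, and let $j_a$ be the greatest number of edges of an $a$-tree with that support size. Put
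$$
\theta_p(n)=\frac{\log n+j_a\log\log n}{s_a},\qquad\text{where } a=n\bmod p.
$$
For example, $\theta_p(n)=\log n$ if $p\mid n$, and $\theta_p(n)=\frac12\log n+\log\log n$ if $n\equiv1\pmod p$.

\begin{theorem}\label{T:Range}
Let $p$ be a prime, let $q=q(n)\in[0,1]$, and let $\Gamma\in G(n,q)$. Then \eqref{E:Wood} holds for all finite abelian $p$-groups $G$ if and only if
$$
nq\to\infty\qquad\text{and}\qquad n(1-q)-\theta_p(n)\to+\infty.
$$
\end{theorem}

Thus the connectivity threshold plays no role at the sparse end. (In \cite{Wood,JLY} the free part of the cokernel of a disconnected graph is retained, which makes connectivity necessary. The definitions agree for connected graphs.)

For $d>1$, let $\mu\in(0,1)$ be the solution of $\mu e^{-\mu}=de^{-d}$. Let $\rho_p$ denote the rank of a random group with the distribution \eqref{E:Wood}.

\begin{theorem}\label{T:Const}
Let $p$ be a prime, let $nq\to d\in(1,\infty)$, and let $\Gamma'$ be the giant component of $\Gamma\in G(n,q)$. Then $S_{\Gamma,p}$ and $S_{\Gamma',p}$ converge in distribution, to the explicit laws given in Theorem~\ref{T:Full}. The rank of $S_{\Gamma',p}$ converges to the sum of $\rho_p$ and an independent Poisson variable of mean
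$$
\frac12\log\frac{1-\mu^p}{1-d\mu^{p-1}}-\mathbf 1_{p=2}\,\frac{\mu(d-\mu)}2 .
$$
In particular, the probability that $p$ does not divide the number of spanning trees of $\Gamma'$ tends to
$$
\exp\Big(\mathbf 1_{p=2}\,\frac{\mu(d-\mu)}2\Big)\sqrt{\frac{1-d\mu^{p-1}}{1-\mu^p}}\ \prod_{i\ge1}(1-p^{1-2i}).
$$
\end{theorem}

For example, the giant component of $G(n,2/n)$ has an odd number of spanning trees with limiting probability $\approx .275$, compared with $\approx .419$ for fixed $q$. Theorem~\ref{T:Full} also gives the joint distribution at finitely many primes and the distribution of the duality pairing. For $d\le 1$ the behavior of $S_\Gamma$ can be read off from classical results on unicyclic components. If $d<1$ it is a sum of cyclic groups, one for each such component, and if $d=1$ its $p$-rank tends to infinity in probability.

\subsection{Earlier work}
For fixed $q$, Hodges \cite{Hodges} determined the distribution of the pairing, and for $q=1/2$ Nguyen and Wood \cite{NW} found the probability that $S_\Gamma$ is cyclic. M\'esz\'aros \cite{Mes} treated random regular graphs, and random bipartite graphs are studied in \cite{FKSW,Singhal}. All of these works find the distribution at a fixed prime from the moments $\E\,\#\mathrm{Sur}(S_\Gamma,G)$. Our proof does not use these moments.

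\subsection{Why those probabilities}
The $p$-rank of $S_\Gamma$ is the dimension of the space of $\F_p$-valued harmonic functions on $\Gamma$, modulo the locally constant ones. Departures from \eqref{E:Wood} come from harmonic functions of small support. In a nearly complete graph these come from $a$-trees in the complement. In a sparse graph they come from short cycles of length divisible by $p$ whose points of attachment to the rest of the giant component are spaced at multiples of $p$. Our theorems say that everything else behaves like a Haar random symmetric $p$-adic matrix.

\subsection{Connections to random matrices}
The closest analog of Theorem~\ref{T:Const} is the work of Glasgow, Kwan, Sah, and Sawhney \cite{GKSS} on the real rank of the adjacency matrix of $G(n,d/n)$, in which a family of ``special cycles'' also gives a Poisson correction. We borrow their term. Over arbitrary fields, van der Hofstad, M\"uller, and Zhu \cite{HMZ} found the rank of that matrix up to $o(n)$, building on Coja-Oghlan, Erg\"ur, Gao, Hetterich, and Rolvien \cite{CEGHR}. The adjacency matrix has a phase transition at $d=e$. Part of Theorem~\ref{T:Const} is that the Laplacian modulo $p$ has none for $d>1$.

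\subsection{Our method}
We first show that the $p$-rank is bounded in probability. For bounded degree we compare graphs on $m$ and $m+1$ vertices, as in the scheme of Aizenman, Sims, and Starr \cite{ASS}. We use the pinning perturbation of \cite{CEGHR}, in a two-sided form as in \cite{HMZ}, to reduce the comparison to a finite system of equations. These equations can have non-trivial solutions, and we do not classify them. We prove instead an inequality (Proposition~\ref{P:Ineq}) which says that the rank has negative drift at each of them. The drift gives a bound of $O(1)$, rather than $o(n)$, because the distribution of the rank changes only slowly with $m$.

To find the distribution, we plant a bounded number of vertices of large degree, which does not noticeably change the law of the graph, and reassign their neighbors at random. A Schur complement of the Laplacian then becomes nearly uniform. The use of vertices of large degree is inspired by \cite{FKSS,GKSS}, and the reshuffling of neighbors by \cite{NW}. The decoupling step goes back, in this subject, to Costello, Tao, and Vu \cite{CTV}.

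\subsection{Further questions}
We work with fixed primes and obtain no rate of convergence. In particular we do not determine the probability that the sandpile group of a sparse graph is cyclic. We also leave open the limit law when $n(1-q)-\theta_p(n)$ is bounded, and that of the largest component when $nq\to1$.

\subsection{Outline of the paper}
Section~\ref{S:Back} contains background. Section~\ref{S:Small} describes the harmonic functions of small support. Sections~\ref{S:Cav} through \ref{S:Tight} bound the rank. Section~\ref{S:Haar} makes the comparison with Haar random matrices, and Section~\ref{S:Final} deduces the theorems.

\section{Background}\label{S:Back}

\subsection{Cokernels and pairings}
If $Q$ is a non-singular symmetric matrix over $\Z_p$, then $\cok(Q)$ carries the perfect symmetric pairing $(x,y)\mapsto x^tQ^{-1}y\in\Q_p/\Z_p$. From now on groups carry their pairings and isomorphisms respect them. The cokernel is unchanged by a congruence. It is also unchanged by \emph{eliminating} an invertible principal submatrix, that is, by passing to the Schur complement. If $p^eG=0$, then whether $\cok(Q)\simeq G$ depends only on $Q$ modulo $p^{2e+1}$, as the identity $Q^{-1}-Q'^{-1}=Q^{-1}(Q'-Q)Q'^{-1}$ shows. Recall also that in a symmetric matrix over a field, a maximal independent set of columns indexes an invertible principal submatrix.

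\subsection{Sandpile groups and harmonic functions}
We write $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$. For a connected graph, $S_{\Gamma,p}$ is the cokernel over $\Z_p$ of $L$ with one row and the corresponding column deleted. Pendant trees do not affect it, and an $\ell$-cycle gives $\cok(-\ell)$.

A function $f:V\to\F_p$ is \emph{harmonic off $Y$} if $Lf$ vanishes outside $Y$. Its \emph{gradient} is the function $f(y)-f(x)$ on oriented edges $xy$. The rank of $S_{\Gamma,p}$ is
$$k(\Gamma)=\dim\ker(L\bmod p)-\comp(\Gamma),$$
where $\comp$ counts components. This is the dimension of the space of gradients of harmonic functions. Adding or deleting an edge $xy$ changes $k$ by at most $1$. If $x$ and $y$ lie in one component and some harmonic function separates them, then $k$ drops by $1$. Indeed $b=\delta_x-\delta_y$ is then not in the image of $L$, so $\ker(L\pm bb^t)=\ker L\cap b^\perp$.

\subsection{Random graphs}
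We fix a finite set $\cP$ of primes, let $p\in\cP$, and work in one of three regimes:
\begin{itemize}
\item[(I)] $d=nq$ stays in a compact subset of $(1,\infty)$;
\item[(II)] $nq\to\infty$ and $q\le 2/3$;
\item[(III)] $q\ge1/3$ and $n(1-q)-\theta_p(n)\to\infty$ for all $p\in\cP$.
\end{itemize}
Estimates in (I) are uniform in $d$. We abbreviate ``with probability tending to $1$'' to whp.

We use the following standard facts (see \cite{JLR}). In (I), whp the largest component, the \emph{giant}, has $(\beta+o(1))n$ vertices, where $\beta=1-\mu/d$. The other components have $O(\log n)$ vertices, and only $o(n)$ vertices lie in those that are not trees. The expected number of $\ell$-cycles is $d^\ell/2\ell+o(1)$. Cycles of bounded length are whp disjoint, and deleting the edges of one leaves a graph with the component sizes just described. In (II) the giant has $n-o(n)$ vertices whp, and in (III) the graph is whp connected. Finally,
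\begin{equation}\label{E:dual}
x^{-1}e^{-1/x}>xe^{-x}\qquad\text{for }x>1,
\end{equation}
since $x-1/x>2\log x$. In particular $d\mu<1$.

\begin{lemma}[Planting a forest]\label{L:Plant}
Suppose $nq\ge1$ and $q\le1/2$. Fix a finite set of labels, some of them called roots. Fix a set $\Pi$ of pairs of labels, none consisting of two roots, and a forest $F\subset\Pi$ with no edge at a root. Place the labels at uniformly random distinct vertices of $\Gamma\in G(n,q)$, erase the edges in $\Pi$, and insert those in $F$. The joint law of the new graph and the positions of the roots is within $o(1)$ in total variation of that of $\Gamma$ and the positions of the roots.
\end{lemma}

\begin{proof}
Given the roots, the new law has density $X/\E X$, where $X$ counts the placements of the other labels for which the graph agrees with $F$ on $\Pi$. Two placements sharing $v\ge1$ non-root vertices share at most $v-1$ edges of $F$, and if they share no such vertex they share no pair of $\Pi$. Hence $\Var X/(\E X)^2=O(\sum_{v\ge1} n^{-v}q^{1-v})=O(1/n)$, the sum being finite.
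\end{proof}

\subsection{Haar random matrices}
Let $M$ be a Haar random symmetric $m\times m$ matrix over $\Z_p$. By \cite[Theorem 2]{CKLPW}, for a $p$-group $G$ with a perfect symmetric pairing $\delta$,
\begin{equation}\label{E:Haar}
\lim_{m\to\infty}\P(\cok(M)\simeq(G,\delta))=\frac{\prod_{i\ge1}(1-p^{1-2i})}{|G||\Aut(G,\delta)|}.
\end{equation}
Summing over pairings gives the right side of \eqref{E:Wood}. The corank of $M$ modulo $p$ converges in distribution to $\rho_p$, and $\P(\rho_p\geq r)=O(p^{-r(r+1)/2})$; see \cite[Section 9]{Wood}.

Given integers $\ell_1,\dots,\ell_s\ge1$ and $g_1,\dots,g_s\ge0$, and a symmetric matrix $H$ of size $s+m$, put
\begin{equation}\label{E:Model}
Q(H)=\diag(-\ell_1,\dots,-\ell_s,0,\dots,0)+EHE,\qquad E=\diag(g_1,\dots,g_s,1,\dots,1).
\end{equation}
An index with $g_i=0$ simply contributes a summand $\cok(-\ell_i)$.

\begin{lemma}\label{L:Limit}
Let $H$ be Haar random over $\Z_p$ except for its top left $s\times s$ block, which is fixed. As $m\to\infty$, the law of $\cok Q(H)$ converges, uniformly in the block, to a probability law $\pi_p((\ell_i,g_i)_i)$ on finite $p$-groups with pairing that does not depend on the block. If $p$ divides every $\ell_i$ and $g_i$, the rank under this law is distributed as $s+\rho_p$.
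\end{lemma}

\begin{proof}
Let $M$ be the bottom right $m\times m$ block and $r$ its corank modulo $p$. After a change of the last $m$ basis vectors, $M=U\oplus M_1$, where $U$ is invertible and, given $r$, the matrix $M_1$ is $p$ times an independent Haar matrix of size $r$. The off-diagonal block is still Haar and independent of $M$. Eliminating $U$ subtracts $V^tU^{-1}V$ from the fixed block, where $V$ is a Haar $(m-r)\times s$ matrix independent of all the entries that remain.

We claim that $V^tU^{-1}V$ is asymptotically uniform modulo any $p^e$. Consider a non-trivial character, with coefficients $\alpha_{ij}\in\Z/p^e\Z$ for $i\le j$. Let $\tilde\alpha$ be the symmetric matrix with off-diagonal entries $\alpha_{ij}$ and diagonal entries $2\alpha_{ii}$. If $\tilde\alpha\ne0$, then on squaring the Gauss sum we see that its squared modulus is at most $\P(V\tilde\alpha\equiv0)\le p^{-(m-r)}$. If $\tilde\alpha=0$, then $p=2$ and the character is a product of signs $(-1)^{V_i^tU^{-1}V_i}$ over some columns $V_i$. This is a linear character of $V$. It is non-trivial unless $M$ is alternating modulo $2$, which has probability $2^{-m}$. The claim follows.

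So the limit is the law of $\cok Q(H_\infty)$, where $H_\infty$ has size $s+\rho_p$ and is Haar subject to its last $\rho_p\times\rho_p$ block being divisible by $p$. The matrix $Q(H_\infty)$ is almost surely non-singular, since its determinant is a non-zero polynomial in the entries. Under the last hypothesis it vanishes modulo $p$.
\end{proof}

\section{Harmonic functions of small support}\label{S:Small}

\begin{definition}
In regime (I), a vertex of a cycle $C\subset\Gamma$ is an \emph{anchor} if it lies in a component with more than $\beta n/2$ vertices after the edges of $C$ are deleted. The anchors cut $C$ into \emph{arcs}. We say $C$ is \emph{$p$-special} if $p$ divides its length and the length of every arc.
\end{definition}

We identify a cycle with the unit flow around it.

\begin{proposition}\label{P:Small}
In each regime there is an $\eta>0$ with the following property. Let $Y$ be a set of boundedly many vertices, chosen independently of $\Gamma$. Whp every $f$ with $|\supp f|\le\eta n$ that is harmonic off $Y$ is harmonic everywhere. In (II) and (III) its gradient is zero. In (I) its gradient is a linear combination of $p$-special cycles, and outside an event of probability $O(\vartheta^\Lambda)+o(1)$ only cycles of length at most $\Lambda$ are ever needed. Here $\vartheta<1$ is a constant.
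\end{proposition}

\begin{proof}[Proof in regime (I)]
Fix $\eta_0>0$ so small that $\lambda=e^{-d(1-2\eta_0)}$ and $\mu'=\sum_{t\ge1}t^{t-1}(d\lambda)^t/t!$ satisfy $d\lambda<1/e$ and $\vartheta:=\sqrt{d\mu'}<1$. This is possible because $\mu'\to\mu$ as $\eta_0\to0$. Let $\eta_1\le\eta_0$ be a small constant chosen below. By the Chernoff and union bounds, there is an $\eta\le\min(\eta_1,\beta/3)$ such that whp every set of at most $\eta n$ vertices meets at most $\eta_1n$ edges.

Let $U=\supp f$, and let $H$ be the subgraph formed by $U$ and all edges meeting $U$. Restricting $f$ to one component of $H$ at a time, we may assume that $H$ is connected. If $f$ is constant on $H$, then $H$ is a component of $\Gamma$ and there is nothing to prove. Otherwise, repeatedly delete leaves of $H$ that are not in $Y$, and call the result $H^\circ$. Harmonicity forces $f$ to take the same value at both ends of each deleted edge. So $H$ consists of $H^\circ$ and trees hanging from vertices of $U$, and $f$ is constant on each of these trees.

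We bound the expected number of pairs $(H,f)$. A given pair occurs with probability at most $q^{|E(H)|}\lambda^{|U|}$, since there are no edges from $U$ to $V\setminus V(H)$. Summing over the tree hanging from a vertex of $U$ in $H^\circ$, and including the factor $\lambda$ for that vertex, gives a weight of at most
$$\sum_{t\ge1}\binom n{t-1}t^{t-2}q^{t-1}\lambda^t\le\mu'/d<1.$$

Consider a path with $\ell$ edges and given ends, whose interior vertices are outside $Y$ and have degree $2$ in $H^\circ$. Along it $f$ is an arithmetic progression, for which there are $p^2$ choices. If $z$ interior values are zero and $u$ are not, then $z\le u+1$, since every edge meets $U$. So the total weight of such paths is at most $p^2q\,d^z\mu'^{u}=O(\vartheta^\ell/n)$, and the sum over $\ell$ is at most $C/n$. In the same way, the expected number of pairs for which $H^\circ$ is an $\ell$-cycle avoiding $Y$ is $O(\vartheta^\ell)$. For such a pair, $f$ is a non-constant progression around the cycle and its non-zero vertices are not anchors. Hence the cycle is $p$-special, $f$ is harmonic, and its gradient is a multiple of the cycle.

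In every other case, $H^\circ$ is a subdivision of a multigraph whose $b\ge1$ vertices are the $y$ vertices of $H^\circ$ in $Y$ and the vertices of degree at least $3$. Let it have $b'\geq1$ edges, and put $i=b'-b+y$. Summing degrees gives $b\le2i$, so $i\geq 1$ and $b'\le3i$. Connectedness gives $b\le2b'$. The expected number of such pairs is at most
$$
2^{|Y|}\frac{n^{b-y}}{(b-y)!}\cdot\frac1{b'!}\Big(\frac{Cb^2}n\Big)^{b'}\le2^{|Y|}\Big(\frac{C'i}n\Big)^i,
$$
where $C'$ does not depend on $\eta_1$ or $Y$. Since $i\le\eta_1n+|Y|$, the sum over $i,b,y$ is $O(1/n)$ once $\eta_1<1/(4C')$.
\end{proof}

\begin{proof}[Proof in regimes (II) and (III)]
Let $\Theta$ be $\Gamma$ in (II) and the complement of $\Gamma$ in (III). Let $q'\le2/3$ be its edge probability, and write $d=nq'\to\infty$. Off $Y$ we have $L_\Theta f=af+b$, where $a=b=0$ in (II), while $a=n\bmod p$ and $b=-\sum_xf(x)$ in (III). Let $U=\supp f$ and $t=|U|\geq1$. For a fixed $f$, the equations at the vertices outside $U\cup Y$ are independent events.

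If $t\ge1/q'$, Fourier inversion bounds the probability of each of these events by $p^{-1}+(1-p^{-1})e^{-c_1tq'}\le1-c_0$, for constants $c_0,c_1>0$. If $t<1/q'$ and $b\ne0$, such a bound holds because a vertex has no neighbor in $U$ with probability at least $(1-q')^{1/q'}\ge1/6$. For small $\eta$ we have $\sum_{t\le\eta n}\binom ntp^t(1-c_0)^{n/2}=o(1)$, so whp neither case occurs.

Now let $b=0$ and $t<1/q'$. Define $H\subset\Theta$ as above. The equation $L_\Theta f=af$ off $Y$ is inherited by the restriction of $f$ to a component of $H$, so we may assume that $H$ is connected. No vertex outside $U\cup Y$ has exactly one neighbor in $U$. Given the edges inside any set of at most $2t+|Y|$ vertices containing $U$, this event has probability at most $(1-tq'/6)^{n/2}\le e^{-td/12}$.

If $H$ meets $Y$, take a spanning tree of $H$. If it avoids $Y$ but has a cycle, take a spanning tree and one more edge. Delete the leaves outside $U\cup Y$. The vertices outside $U$ are independent in $H$, so at most $2t+|Y|$ vertices remain. The expected number of unicyclic subgraphs on $v$ vertices, or of subtrees on $v$ vertices through a given vertex, is at most $(ed)^v$, and there are at most $2^v$ choices of $U$. So these cases have total probability $\sum_{t\ge1}O((2ed)^{2t+|Y|}e^{-td/12})=o(1)$.

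There remains the case that $H$ is a tree avoiding $Y$. In (II), $f$ is then constant on $H$, which is a component of $\Gamma$. In (III), $(H,f)$ is an $a$-tree, and we have $d\ge(\log n)/s_a$. The values $t\ge14s_a$ contribute $\sum_t O(n(2ed)^{2t}e^{-td/12})=o(1)$. Each of the finitely many other $a$-trees occurs $O(nd^{|E(H)|}e^{-td})$ times in expectation. This is $o(1)$ if $t>s_a$. It is also $o(1)$ if $t=s_a$, because $|E(H)|\le j_a$ and $d-\theta_p(n)\to\infty$.
\end{proof}

\begin{lemma}\label{L:Equi}
In regimes (II) and (III), for each $\eps>0$, whp every harmonic function that is not constant on the giant takes each value on between $(1/p-\eps)n$ and $(1/p+\eps)n$ vertices.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{P:Small} to the restriction of $f$ to the giant, minus a constant. This shows that whp no such $f$ takes one value more than $(1-\eta/2)n$ times. Fix a function $f$ with the latter property and a small $\gamma>0$. Choose sets $Y_1,Y_2$ of size $\lfloor\gamma n\rfloor$ on which $f$ takes two different constant values. For each $x\notin Y_1\cup Y_2$, choose a $Y_i$ on which the value is not $f(x)$, and condition on all edges except those from each $x$ to its set. The values $Lf(x)$ are then independent. Each is a constant plus a non-zero multiple of a binomial variable whose variance tends to infinity. Hence $\P(Lf=0)\le(1/p+o(1))^{(1-2\gamma)n}$. At most $(p-c_0)^n$ functions violate the conclusion, where $c_0=c_0(\eps)>0$, and the union bound succeeds for small $\gamma$.
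\end{proof}

\section{Bounding the rank I: The effect of adding a vertex}\label{S:Cav}

In this section and the next we are in regime (I). Let $\Gamma\in G(m,d/(m+1))$. Adding a vertex $v$ with the appropriate random edges gives $\Gamma^+\in G(m+1,d/(m+1))$. Adding random edges instead gives $\Gamma^-\in G(m,d/m)$. The numbers of new edges are asymptotically Poisson with means $d$ and $d/2$, and their ends in $\Gamma$ are asymptotically independent and uniform.

Let $T$ be a large integer. Choose $t\in[T^2,2T^2)$ and $r\in[0,T)$ uniformly, and let $P$ and $R$ consist of $t$ and $r$ independent uniform vertices of $\Gamma$. In this section, $o(1)$ denotes a quantity that tends to $0$ when $m\to\infty$ and then $T\to\infty$. In particular we may ignore coincidences among boundedly many random vertices. Define
\begin{align*}
\cH(P,R)&=\{f:\ f|_P=0\text{ and $f$ is harmonic off }R\},\\
W(x;P,R)&=\{(f(x),Lf(x)):f\in\cH(P,R\cup\{x\})\}\subset\F_p^2 .
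\end{align*}
The subspace $W(x)=W(x;P,R)$ shrinks as $P$ grows and grows with $R$.

\begin{lemma}\label{L:Pin}
Let $X$ be a set of a fixed number of independent uniform vertices. With probability $1-o(1)$:
\begin{enumerate}
\item $W(x;P\cup X',R)=W(x)=W(x;P,R\cup X')$ for all $x\in X$, where $X'=X\setminus\{x\}$;
\item the map $f\mapsto(f(x),Lf(x))_{x\in X}$ takes $\cH(P,R\cup X)$ onto $\prod_{x\in X}W(x)$;
\item no $W(x)$ with $x\in X$ is all of $\F_p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected dimension of $W(x)$, given $t$ and $r$, lies in $[0,2]$ and is monotone in each variable. By telescoping, raising $t$ or $r$ by $|X|-1$ changes it on average by at most $2|X|/T$. This gives (1). The image in (2) contains $\prod W(x;P\cup X',R)$ and is contained in $\prod W(x;P,R\cup X')$, so (2) follows.

For (3), let $P'=P\cup\{x\}$, and call $y\in P'$ \emph{full} if $W(y;P'\setminus\{y\},R)=\F_p^2$. For a full $y$ there are functions $f_y,g_y$ with $f_y|_{P'}=\delta_y$ and $g_y|_{P'}=0$, such that $Lf_y$ and $Lg_y-\delta_y$ are supported on $R$. The symmetry of $L$ gives, for full $y$ and $y'$,
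$$
\mathbf 1_{y=y'}=\sum_{w\in R}\big(Lf_y(w)\,g_{y'}(w)-f_y(w)\,Lg_{y'}(w)\big).
$$
The right side is a matrix of rank at most $2r$, so at most $2r$ vertices are full. By exchangeability, $x$ is full with probability at most $2r/(t+1)+o(1)=o(1)$.
\end{proof}

\begin{definition}
A vertex $x$ has \emph{type} $c\in\F_p$ if $W(x)$ is the line spanned by $(1,c)$, and type $\infty$ if it is the line spanned by $(0,1)$. Let $\nu_c$ be $d$ times the proportion of vertices of $\Gamma$ of type $c$.
\end{definition}

Thus $\nu=(\nu_c)$ is a random non-negative vector with $\sum_c\nu_c\le d$. Let $c\mapsto\bar c=-c/(1+c)$ be the involution of $\F_p\cup\{\infty\}$ that exchanges $-1$ and $\infty$. Using convolution of measures on $\F_p$, define
\begin{equation}\label{E:Phi}
w=\sum_{c\ne-1}\nu_c\delta_{-\bar c},\qquad
\Phi_c(\nu)=de^{-d}\sum_{j\ge0}\frac{w^{*j}(c)}{j!}\ \ (c\in\F_p),\qquad
\Phi_\infty(\nu)=d(1-e^{-\nu_{-1}}),
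\end{equation}
where the first sum includes $c=\infty$. Define also
$$
\cB(\nu)=\nu_{-1}-1+e^{-\nu_{-1}}+\frac{\nu_0}d-\frac1{2d}\sum_{c\in\F_p\cup\{\infty\}}\nu_c\nu_{\bar c},
\qquad\kappa=\frac{\mu-\mu^2/2}d .
$$
For each of the graphs $\Gamma,\Gamma^+,\Gamma^-$, let $k^*=\dim\cH(P,R)-\comp$. Then $|k^*-k|\le3T^2$.

\begin{lemma}\label{L:Cav}
We have $\E|\Phi(\nu)-\nu|=o(1)$, and
$$
\E\Big|\,\E\big(k^*(\Gamma^+)-k^*(\Gamma^-)\bigm|\Gamma,P,R\big)-(\cB(\nu)-\kappa)\Big|=o(1).
$$
\end{lemma}

\begin{proof}
The changes in $k^*$ are bounded by a constant times one plus the number of new edges. We may therefore treat this number as bounded, and assume the conclusions of Lemma~\ref{L:Pin} for the ends of the new edges.

Let $v$ have neighbors $x_1,\dots,x_j$. Write $\psi=f(v)$ and $(\phi_i,\iota_i)=(f(x_i),L_\Gamma f(x_i))$. Harmonicity at $x_i$ in $\Gamma^+$ says that $\psi=\phi_i+\iota_i$, and then $L_{\Gamma^+}f(v)=\sum_i\iota_i$. By Lemma~\ref{L:Pin}(2), the pairs $(\phi_i,\iota_i)$ range freely over the spaces $W(x_i)$. There are three possibilities.
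\begin{itemize}
\item If $x_i$ has type $c\ne-1$, the constraint is $\iota_i=-\bar c\,\psi$.
\item If $x_i$ has type $-1$, the constraint is $\psi=0$, with $\iota_i$ free.
\item If $W(x_i)=0$, the constraint is $\psi=\iota_i=0$.
\end{itemize}
So $v$ has type $\infty$ if some neighbor has type $-1$. Otherwise $W(v)=0$ if some $W(x_i)$ is $0$. In the remaining case $v$ has type $-\sum_i\bar c_i$, where $c_i$ is the type of $x_i$. The numbers of neighbors of each type are asymptotically independent and Poisson with means $\nu_c$. Hence, given $(\Gamma,P,R)$, the vertex $v$ has type $c$ with probability $\Phi_c(\nu)/d$, up to an error of mean $o(1)$.

For another vertex $x$, the space $W(x)$ computed in $\Gamma^+$ lies between the spaces computed in $\Gamma$ by adding $x_1,\dots,x_j$ to $P$ and to $R$. By Lemma~\ref{L:Pin}(1), the type vector $\nu^+$ of $\Gamma^+$ therefore satisfies $\E|\nu^+-\nu|=o(1)$. Up to an error $O(T^2/m)$ in total variation, the vertices of $(\Gamma^+,P,R)$ are exchangeable. So for any continuous function $\varphi$,
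$$
\E(\varphi(\nu)\Phi_c(\nu))=d\,\E(\varphi(\nu^+)\mathbf 1_{v\text{ has type }c})+o(1)=\E(\varphi(\nu)\nu_c)+o(1).
$$
Taking $\varphi(\nu)=\Phi_c(\nu)-\nu_c$ proves the first claim.

Both $\cH_\Gamma(P,R)$ and $\cH_{\Gamma^+}(P,R)$ contain the kernel of the map in Lemma~\ref{L:Pin}(2), extended by $0$ at $v$. Modulo this kernel, the first space has dimension equal to the number of neighbors of type $0$. The second is the space of solutions of the constraints above with $\sum\iota_i=0$. Its dimension is $a-1$ if $a\ge1$ neighbors have type $-1$. It is $1$ if $v$ has type $0$, and $0$ otherwise. So the conditional expected change in $\dim\cH$ is asymptotically
$$\nu_{-1}-1+e^{-\nu_{-1}}+\Phi_0(\nu)/d-\nu_0.$$

A new edge $xy$ imposes $(\phi_y,\iota_y)=(\phi_x+\iota_x,-\iota_x)$. This has a line of solutions if the types are $c$ and $\bar c$ for some $c$, and only the zero solution otherwise. The effects of the new edges add, by Lemma~\ref{L:Pin}(2). So the conditional expected change in passing to $\Gamma^-$ is asymptotically $\frac d2(d^{-2}\sum_c\nu_c\nu_{\bar c}-2\nu_0/d)$. By the first claim, the difference of the two changes is asymptotically $\cB(\nu)$.

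Finally, the conditional expected changes in the number of components are asymptotically $e^{-d\beta}-\mu=\mu/d-\mu$ and $-\frac d2(1-\beta^2)$. Their difference is $\kappa$.
\end{proof}

\section{Bounding the rank II: An inequality for the fixed points}\label{S:Ineq}

The trivial fixed point of $\Phi$ has $\nu_0=\mu$ and all other coordinates zero, and there $\cB=\kappa$. It describes a graph in which only the vertices outside the giant have a type.

\begin{proposition}\label{P:Ineq}
Let $\nu\ge0$ satisfy $\sum_c\nu_c\le d$ and $\Phi(\nu)=\nu$. If $\nu_0>\mu$, then $\cB(\nu)<\kappa$.
\end{proposition}

\begin{proof}
Let $I=\F_p\setminus\{-1\}$, which is preserved by $c\mapsto\bar c$. For $c\in\F_p$, the function $\Phi_c$ depends only on the coordinates $u=(u_c)_{c\in I}$ and on the coordinate $y$ at $\infty$. We write it as $\Phi_c(u,y)$; it is a power series with non-negative coefficients. Put
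$$
\cE(u,y)=\Phi_0(u,y)-\frac12\sum_{c\in I}u_cu_{\bar c}.
$$
By \eqref{E:Phi}, we have $\partial\cE/\partial u_c=\Phi_{\bar c}-u_{\bar c}$ and $\partial\cE/\partial y=\Phi_{-1}$. Call $(u,y)\geq0$ \emph{stationary} if $u_c=\Phi_c(u,y)$ for all $c\in I$. Let $z=\nu_\infty<d$. Then $(\nu|_I,z)$ is stationary. Substituting $\nu_{-1}=\log(d/(d-z))$ in the definition of $\cB$ gives
\begin{equation}\label{E:B}
d\,\cB(\nu)=\cE(\nu|_I,z)-\int_0^z\log\frac d{d-y}\,dy .
\end{equation}

Suppose $(u,y)\le(u',y')$ are both stationary. Along the segment joining them, the third derivative of $\cE$ is non-negative, and it is positive if $u_0<u_0'$. The trapezoid inequality for the convex first derivative gives
\begin{equation}\label{E:Trap}
\cE(u',y')-\cE(u,y)\le\tfrac12(y'-y)\big(\Phi_{-1}(u,y)+\Phi_{-1}(u',y')\big),
\end{equation}
with strict inequality if $u_0<u_0'$.

For $0\le y\le z$, iterating $u\mapsto(\Phi_c(u,y))_{c\in I}$ from $0$ produces a least stationary point $(u^y,y)$. It is increasing in $y$, and $u^y\le\nu|_I$. Let $\sigma_y=\Phi_{-1}(u^y,y)$, which is also increasing. The vector $u^0$ has $u^0_0=\mu$ and all other coordinates zero, so $\cE(u^0,0)=d\kappa$. Applying \eqref{E:Trap} along a fine partition of $[0,z]$ yields
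$$
\cE(\nu|_I,z)\le\cE(u^z,z)\le d\kappa+\int_0^z\sigma_y\,dy .
$$
If $z=0$, the first inequality is strict and we are done. By \eqref{E:B}, it now suffices to prove that
\begin{equation}\label{E:Key}
\sigma_y<\log\frac d{d-y}\qquad\text{for }0<y<z.
\end{equation}

Suppose that \eqref{E:Key} fails at $y$. Put $D=d-y$ and $M=\sum_{c\in\F_p}\Phi_c(u^y,y)$. Then $M\le\sum_{c\in\F_p}\nu_c\le d-z<D$. The measure $w$ attached to $(u^y,y)$ has total mass $y+M-\sigma_y$. Hence
$$
Me^{-M}=de^{-d}e^{y-\sigma_y}\le De^{-D}.
$$
Together with $M<D$ and \eqref{E:dual}, this implies that
$$M\le\min(1,1/D).$$
Let $\tau=y+M-\sigma_y-u_0^y$ be the mass of $w$ away from $0$, so that $\tau\ge y$. Keeping only the terms of $\Phi_0$ in which every summand is $0$, we get $u_0^y\ge Me^{-\tau}$. Therefore
$$
\sigma_y\le y-\tau+M(1-e^{-\tau})\le M(1-e^{-y}),
$$
since the middle expression decreases in $\tau$ when $M\le1$. Finally,
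$$
M(1-e^{-y})<M\log(1+y)\le\log(1+My)\le\log(1+y/D)=\log\frac d{d-y}.
$$
This contradiction proves \eqref{E:Key}.
\end{proof}

\section{Bounding the rank III: Putting it all together}\label{S:Tight}

The next lemma turns a negative drift into a bound at one given time.

\begin{lemma}\label{L:Drift}
Given $c,C,\gamma>0$, there is an $\eps>0$ such that the following holds for every $K$ and all sufficiently large $N$. Let $N_1\ge0$ be an integer. For $m\in N+\Z$ with $N-N_1\le m\le N+\sqrt N+1$, let $k_m\geq0$ be random variables and $F(m)\ge0$ numbers such that
\begin{enumerate}
\item $|F(m)-\E k_m|\le3K$ and $F(N-N_1)\le\eps N_1$;
\item $\Var k_m\le CN$, and the laws of $k_m$ and $k_{m+1}$ differ by at most $C/\sqrt N$ in total variation;
\item $F(m+1)-F(m)\le\eps-c\,\P(k_m\ge3K)$.
\end{enumerate}
Then $\P(k_N\ge3K)\le\gamma$.
\end{lemma}

\begin{proof}
Take a small $\delta>0$, and take $\eps\le\delta$ with $2\eps\le c\delta^2/(\delta^2+4C)$. If $F(m)\ge\delta\sqrt N$, then Cantelli's inequality gives $\P(k_m\ge3K)\ge\delta^2/(\delta^2+4C)$, so $F$ decreases by at least $\eps$ at that step. At any other step it increases by at most $\eps$. By (1), it follows that $F(N)\le\delta\sqrt N+\eps$.

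Now sum (3) over the next $\lceil\sqrt{\delta N}\rceil$ steps. For one of these values of $m$ we get $\P(k_m\ge3K)\le3\sqrt\delta/c$. By (2), $\P(k_N\ge3K)\le3\sqrt\delta/c+C\sqrt\delta$.
\end{proof}

\begin{theorem}\label{T:Tight}
In each of the three regimes, $k(\Gamma)$ is bounded in probability.
\end{theorem}

\begin{proof}
Let $h$ be the $C^1$ convex function that vanishes on $(-\infty,K]$, has $h''=1/K$ on $(K,2K)$, and has slope $1$ on $[2K,\infty)$. Then
\begin{equation}\label{E:h}
h(x+\Delta)-h(x)=h'(x)\Delta+O(\Delta^2/K).
\end{equation}
In all cases, the variance bound in Lemma~\ref{L:Drift} follows from the Efron--Stein inequality, since one edge changes $k$ by at most $1$.

\smallskip\noindent\emph{Regime (I).} Use the notation and the $o(1)$ convention of Section~\ref{S:Cav}, with $K=T^3$. Let $k_m$ be the rank for $G(m,d/m)$, and let $F(m)=\E h(k^*)$ for this graph, with $P$ and $R$ sampled from its own vertex set.

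Suppose $k^*(\Gamma)\ge K$. The gradients of the harmonic functions vanishing on $P$ then form a space of dimension at least $K-5T^2$. The number of cycles of length at most $\Lambda$ is bounded in probability. Let $\Lambda\to\infty$ slowly with $T$. By Proposition~\ref{P:Small}, outside an event of probability $o(1)$, one of these functions is non-zero at more than $\eta m$ vertices of the giant. At those vertices $(1,0)\in W(x)$. The same holds at every vertex of a small component that avoids $P$. By Lemma~\ref{L:Pin}(3), we conclude that $\nu_0\ge\mu+\eta/2$ whenever $k^*(\Gamma)\ge K$, outside an event of probability $o(1)$.

By Proposition~\ref{P:Ineq} and compactness, there is a $c>0$ such that $\cB(\nu)\le\kappa-c$ whenever $\nu_0\ge\mu+\eta/2$ and $|\Phi(\nu)-\nu|\le c$. So Lemma~\ref{L:Cav} and \eqref{E:h} give
$$
F(m+1)-F(m)=\E\big(h'(k^*(\Gamma))(\cB(\nu)-\kappa)\big)+o(1)\le-c\,\P(k_m\ge3K)+o(1).
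$$
Given $\eps$, choose $T$ so that the error is at most $\eps/2$ for all large $m$. Then hypotheses (1) and (3) of Lemma~\ref{L:Drift} hold with $N=n$ and $N_1=\lfloor n/2\rfloor$.

It remains to bound the total variation distance. Inserting an isolated vertex at a random position of $G(m,d/m)$ does not change $k$. It gives a law with density $X/\E X$ with respect to $G(m+1,d/m)$, where $X$ is the number of isolated vertices. We have $\E X\asymp m$ and $\Var X=O(m)$, so the distance between these laws is $O(m^{-1/2})$. So is the distance between $G(m+1,d/m)$ and $G(m+1,d/(m+1))$, as one sees by comparing the binomial numbers of edges.

\smallskip\noindent\emph{Regimes (II) and (III).} Splitting the sequence, we may assume that $q\le1/2$ in (II) and $q\ge1/2$ in (III). Let $\Theta$ be $\Gamma$ or its complement, respectively. Build $\Theta$ by inserting uniformly random pairs at rate $1$ up to the appropriate time $N$, and note that $N/n\to\infty$. Let $k_m$ be the rank of the corresponding $\Gamma$ at time $m$, and put $F(m)=\E h(k_m)$ and $N_1=\lceil n/\eps\rceil$. In the time window of Lemma~\ref{L:Drift}, $q$ changes by $O(1/n)$, so we stay in the same regime. Hypothesis (1) holds because $F\le n$, and (2) follows by comparing numbers of edges.

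By Proposition~\ref{P:Small}, whp the harmonic functions on the giant form a space of dimension $k+1$. Let $\zeta=e^{2\pi i/p}$. The proportion of pairs in the giant that none of these functions separates is the average over $f$ of $|\operatorname{avg}_x\zeta^{f(x)}|^2$. By Lemma~\ref{L:Equi} this is at most $p^{-k}+o(1)$. Inserting a separated pair that is not yet an edge of $\Theta$ lowers $k$ by $1$, and at least a third of all pairs are not edges of $\Theta$. So whp, if $k\ge5$, the expected change in $k$ from one insertion is at most $-1/4$. By \eqref{E:h},
$$F'(m)\le-\tfrac14\P(k_m\ge3K)+O(1/K)+o(1).$$
Integrating over a unit interval gives (3) when $K$ is large.
\end{proof}

\section{Comparison to Haar random matrices}\label{S:Haar}

We again assume that $q\le1/2$ in (II) and $q\ge1/2$ in (III). Fix an $\eta$ for which Proposition~\ref{P:Small} holds for every $p\in\cP$. Call a graph \emph{plain} if, for each $p\in\cP$, every harmonic function with at most $\eta n$ non-zero values has zero gradient. In a plain graph, a component with at most $\eta n$ vertices contributes nothing to $S_{\Gamma,p}$.

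\begin{lemma}\label{L:Rigid}
Fix $J$. Let $Y$ be a set of a fixed number of vertices and let $u_1,\dots,u_N$ be uniform vertices, all chosen independently of each other and of $\Gamma\in G(n,q)$. The following holds with probability tending to $1$ as $n\to\infty$ and then $N\to\infty$.

Let $f$ be supported on the giant. Suppose there is a set $Z$ of at most $J$ of the $u_i$ such that $f$ is harmonic off $Y\cup Z$ and vanishes at each $u_i\notin Z$. Then $f$ is harmonic, and if $\Gamma$ is plain then $f=0$.
\end{lemma}

\begin{proof}
There are at most $(N+1)^J$ index sets for $Z$. For each, the functions on the giant that are harmonic off $Y\cup Z$ form a space of dimension at most $k(\Gamma)+1+|Y|+J$, which does not depend on the other $u_i$. A function with more than $\eta n$ non-zero values vanishes at all the other $u_i$ with probability at most $(1-\eta)^{N-J}$. By Theorem~\ref{T:Tight} and a union bound, we may assume that every $f$ as in the statement has $|\supp f|\le\eta n$. Now apply Proposition~\ref{P:Small} to the set $Y\cup\{u_1,\dots,u_N\}$.
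\end{proof}

We now describe the planting. Fix integers $m$ and $N$ and lengths $\ell_1,\dots,\ell_s\ge3$, with $s=0$ in (II) and (III). Let $\Gamma_0\in G(n,q)$. Independently, choose distinct uniformly random \emph{marked} vertices: \emph{hubs} $x_0,\dots,x_m$, a set of $N$ \emph{ports}, and the vertices of cycles $C_1,\dots,C_s$ of the given lengths. Choose independent uniform variables $\tau(u)\in\{0,\dots,m\}$ for each port $u$, and $\xi_j\in\{0,1\}$ for $1\le j\le m$.

Form $\Gamma_1$ from $\Gamma_0$ as follows. Erase every edge from a hub to a hub or a port. Join each port $u$ to $x_{\tau(u)}$, and join $x_0$ to $x_j$ when $\xi_j=1$. In (III), perform these operations on the complement. Let $\Gamma_2=\Gamma_1\cup C_1\cup\dots\cup C_s$. By Lemma~\ref{L:Plant}, $(\Gamma_1,C_1,\dots,C_s)$ is within $o(1)$ in total variation of a copy of $G(n,q)$ together with independent random cycles.

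Whp the anchors of $C_i$ in $\Gamma_2$ are its vertices in the giant of $\Gamma_0$. Let $g_i$ be the greatest common divisor of the arc lengths of $C_i$ if it has at least two anchors, and let $g_i=0$ otherwise. Thus $C_i$ is $p$-special exactly when $p$ divides $\ell_i$ and $g_i$. Write $\pi_p$ for the law of Lemma~\ref{L:Limit} attached to the pairs $(\ell_i,g_i)$ of the $p$-special $C_i$.

\begin{proposition}\label{P:Hubs}
Fix $p$-groups with pairing $G_p$ for $p\in\cP$, and fix $\eps>0$. We can choose $m$ and $N$ so that the following holds for large $n$, outside an event of probability at most $\eps$ determined by $\Gamma_0$ and the marked vertices. If $\Gamma_0$ is plain, then
$$
\P\big(S_{\Gamma_2,p}\simeq G_p\text{ for all }p\in\cP\bigm|\Gamma_0,\text{ marked vertices}\big)\ge\prod_{p\in\cP}\pi_p(G_p)-\eps .
$$
The same holds for the giant of $\Gamma_2$, if the cycles without anchors are left out of $\pi_p$.
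\end{proposition}

\begin{proof}
Fix $e$ so that having cokernel $G_p$ depends only on a matrix modulo $p^e$. We will choose constants in the order $m_0,J_0,m,J,N$, each large in terms of the previous ones. Only $\tau$ and $\xi$ are regarded as random, once the exceptional events have been excluded.

\smallskip\noindent\emph{Step 1: The matrix.}
In (II) and (III), whp all marked vertices lie in the giant of $\Gamma_0$. In (I), whp no edges are erased, and the marked vertices outside the giant lie in distinct tree components. These trees become pendant trees of $\Gamma_2$, so we discard them, keeping any hub or cycle vertex and discarding any port. A cycle with no anchor lies in its own component and contributes $\cok(-\ell_i)$. The remaining small components contribute nothing, by plainness.

What is left is the graph on the giant of $\Gamma_0$, the hubs, and the cycles with anchors. Let $Q$ be its Laplacian with the row and column of $x_0$ deleted. We need only bound from below the probability that $Q$ has a given finite cokernel, since on that event this graph is connected.

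Write $Q=Q_-+XX^t$, where $X$ is the incidence matrix of the edges of the cycles, oriented cyclically. Then $Q$ has the same cokernel as
$$Q^+=\begin{pmatrix}Q_-&X\\X^t&-1\end{pmatrix},$$
which has one extra coordinate for each of these edges.

Fix $p$, and let $C_i$ be $p$-special. Let its arcs have lengths $a_1,\dots,a_r$ and last edges $\epsilon_1,\dots,\epsilon_r$, numbered so that $a_r$ has the largest $p$-adic valuation. Define a vector $c_i$ as follows. It is $1$ on each edge of $C_i$. At a vertex of $C_i$, it is the number of steps back to the nearest anchor, and so it is $0$ at the anchors. Elsewhere it is $0$. The vertices of $C_i$ that are not anchors have zero rows in $Q_-$, so
$$
Q^+c_i=-\sum_{j=1}^ra_j\delta_{\epsilon_j},\qquad c_i^tQ^+c_i=-\ell_i .
$$
Replace the basis vector $\delta_{\epsilon_r}$ by $c_i$. If $r=1$, then $c_i$ splits off and contributes $\cok(-\ell_i)$. If $r\ge2$, its pairings with the other basis vectors form a vector $g_iv_i$, where $v_i$ has entries in $\Z_p$, is supported on the edges of $C_i$, and is non-zero modulo $p$.

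After doing this for all $p$-special cycles and removing the summands that split off, we are left with a matrix $Q(\tilde H)$ of the form \eqref{E:Model}, with
$$
\tilde H=\begin{pmatrix}0&v^t&0\\v&A&B\\0&B^t&M\end{pmatrix}.
$$
The three blocks are indexed by the $p$-special cycles with at least two anchors, by the set $I$ of non-hub vertices and remaining cycle edges, and by the hubs $x_1,\dots,x_m$. The matrix $A$ does not depend on $\tau$ or $\xi$. On the non-hub vertices of the giant, it equals the Laplacian of $\Gamma_0$ plus a diagonal matrix supported on the ports. The columns $B_j$ of $B$ and the matrix $M$ are
\begin{equation}\label{E:BM}
B_j=B_j^0\mp\sum_{\tau(u)=j}\delta_u,\qquad M=M^0\pm\diag\big(|\tau^{-1}(j)|+\xi_j\big),
\end{equation}
with $B_j^0$ and $M^0$ fixed. The lower signs apply in (III).

\smallskip\noindent\emph{Step 2: Rigidity.}
Apply Lemma~\ref{L:Rigid} to $\Gamma_0$ and the ports, with $Y$ the set of hubs and cycle vertices. Applied to the function $1$ on the giant, it shows that more than $J$ ports lie in the giant. It also gives the following.
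\begin{itemize}
\item[$(*)$] Let $y\in\F_p^I$, and let $Z$ be a set of at most $J$ ports. Suppose that $y$ vanishes at the ports outside $Z$, and that $Ay$ agrees outside $Z$ with a linear combination of the $v_i$. Then $y=0$.
\end{itemize}
Indeed, the restriction of $y$ to the giant, extended by $0$ at the hubs, is harmonic for $\Gamma_0$ off $Y\cup Z$, so it vanishes. The equations at the cycle vertices then say that the edge coordinates of $y$ are constant around each cycle. On a $p$-special cycle one edge coordinate is missing, so the constant is $0$. The equations at the edges other than the last edges of arcs then show that $y$ vanishes at all its vertices. On any other cycle, the edge equations make $y$ an arithmetic progression that vanishes at the anchors, with the constant as its difference. Some arc has length prime to $p$, so again $y=0$ there.

\smallskip\noindent\emph{Step 3: The corank of $A$.}
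Let $k_A$ be the corank of $A$ modulo $p$. We claim that $k_A\le m-m_0$ outside an event of small probability.

Form $\Gamma^*$ from $\Gamma_0$ by erasing the edges between hubs and ports and joining every port to $x_0$ (in the complement, in (III)). By Lemma~\ref{L:Plant}, with roots $x_1,\dots,x_m$, we may regard $\Gamma^*$ as $G(n,q)$ and these $m$ hubs as independent uniform vertices. Let $A^*$ be the block of $A$ indexed by the non-hub vertices of the giant of $\Gamma_0$. Then $k_A\le\dim\ker A^*+2\sum\ell_i$.

An element of $\ker A^*$, extended by $0$, is a function on $\Gamma^*$ that vanishes at the hubs and is harmonic off the hubs. It is supported on the giant of $\Gamma^*$ whp, since either no edge was erased or $\Gamma^*$ is connected. Impose the $m-J_0+1$ further conditions that it be harmonic at $x_0$ and at $x_j$ for all $j>J_0$. By Lemma~\ref{L:Rigid}, applied to $\Gamma^*$ and $x_1,\dots,x_m$, it is then harmonic everywhere. Hence
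$$k_A\le m-J_0+k(\Gamma^*)+2+2\sum\ell_i .$$
The claim follows from Theorem~\ref{T:Tight}, for large $J_0$ and $m$. These choices do not depend on $N$.

\smallskip\noindent\emph{Step 4: A Schur complement.}
By $(*)$, a non-zero element of the kernel of $A$ modulo $p$ is non-zero at some port. So there is a set $Z_0$ of $k_A$ ports on which no such element vanishes identically. The principal submatrix $U$ of $A$ on $I\setminus Z_0$ is then invertible over $\Z_p$. Let $\cG$ be $U^{-1}$, padded with zeros.

Eliminating $U$ replaces $Q(\tilde H)$ by $Q(H)$, where $H$ is indexed by the hubs $x_1,\dots,x_m$ and by the set $\Omega$ consisting of $Z_0$ and the cycles in the first block. The $\Omega\times\Omega$ block of $H$ is fixed, and its $Z_0\times Z_0$ part is divisible by $p$. The other entries are
\begin{equation}\label{E:H}
H_{\omega j}=b_\omega^tB_j,\qquad H_{jj'}=M_{jj'}-B_j^t\cG B_{j'},
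\end{equation}
where $b_\omega=-\cG v_i$ if $\omega=C_i$, and $b_\omega=\delta_\omega-\cG A\delta_\omega$ if $\omega\in Z_0$.

Take $J\ge4m$, and fix a set $Z_1$ of $\lfloor J/4\rfloor$ ports disjoint from $Z_0$. Modulo $p^e$ we have:
\begin{itemize}
\item[(a)] a combination $b=\sum\gamma_\omega b_\omega$ with $\gamma\ne0$ is non-zero at $J/2$ or more ports;
\item[(b)] if $y\ne0$ is supported on $Z_1$, then $\cG y$ is non-zero at $J/2$ or more ports outside $Z_1$.
\end{itemize}
To see this, divide by a power of $p$ and work modulo $p$. In (a), $b$ agrees with $\gamma$ on $Z_0$, and $Ab=-\sum\gamma_{C_i}v_i$ outside $Z_0$. So $b\ne0$, and $(*)$ applies. In (b), $A\cG y=y$ outside $Z_0$, and $(*)$ applies again.

\smallskip\noindent\emph{Step 5: Equidistribution.}
We claim that as $J\to\infty$ the entries \eqref{E:H} become uniform modulo $p^e$, jointly for all $p\in\cP$. They take values in a group of size bounded in terms of $m,s,e,\cP$. So it suffices to show that every non-trivial character
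$$
\chi=\prod_{p\in\cP}\exp\Big(\frac{2\pi i}{p^e}\Big(\sum_{\omega,j}\gamma_{\omega j}H_{\omega j}+\sum_{j\le j'}\alpha_{jj'}H_{jj'}\Big)\Big)
$$
has small mean. Here $\gamma$, $\alpha$, and $H$ depend on $p$. Define $\tilde\alpha$ as in the proof of Lemma~\ref{L:Limit}, and give it a zero row and column for the index $0$.

We use the following observation. A non-constant function of $\tau(u)$ with values in the roots of unity of order dividing $\prod_pp^e$ has mean of modulus at most $1-c_0$, where $c_0=c_0(m,e,\cP)>0$. Such a function is non-constant as soon as one of its $p$-primary parts is.

Suppose first that $\tilde\alpha\ne0$ for some $p$, and use the set $Z_1$ for that prime. By \eqref{E:BM} and \eqref{E:H}, the phase at each prime is a sum of terms that involve at most two ports each. The term involving two distinct ports $u,u'$ is $-\cG_{uu'}\tilde\alpha_{\tau(u)\tau(u')}$. Let $\tau'$ be an independent copy of $\tau$ on $Z_1$. By the Cauchy--Schwarz inequality, $|\E\chi|^2$ is at most the mean of the ratio of the values of $\chi$ obtained from $\tau|_{Z_1}$ and from $\tau'$, with the other variables shared. Given $\tau|_{Z_1}$ and $\tau'$, this ratio factors over the ports $u'\notin Z_1$. When $\tau(u')=j$, the phase at $p$ of the factor for $u'$ is $-(\cG y_j)(u')$, where
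$$y_j(u)=\tilde\alpha_{\tau(u)j}-\tilde\alpha_{\tau'(u)j}\qquad(u\in Z_1).$$
We have $y_0=0$. Choose $j$ so that the $j$th column of $\tilde\alpha$ is non-zero. The coordinates of $y_j$ are independent, and each is non-zero with probability at least $(m+1)^{-2}$. By (b),
$$|\E\chi|^2\le\big(1-(m+1)^{-2}\big)^{\lfloor J/4\rfloor}+(1-c_0)^{J/2}.$$

Suppose next that $\tilde\alpha=0$ for all $p$, but $\alpha\ne0$ for some $p$. Then that prime is $2$, and $\alpha_{jj}=2^{e-1}$ for some $j$. The variable $\xi_j$ enters $\chi$ only through a factor $(-1)^{\xi_j}$, so $\E\chi=0$.

Finally, suppose that $\alpha=0$ for all $p$. Then $\chi$ factors over the ports. Choose $p$ and $j$ so that $(\gamma_{\omega j})_\omega\ne0$. By (a), at least $J/2$ of the factors take different values at $\tau(u)=j$ and $\tau(u)=0$. So $|\E\chi|\le(1-c_0)^{J/2}$. This proves the claim.

\smallskip\noindent\emph{Step 6: Conclusion.}
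At a small cost in probability, we may now take the entries \eqref{E:H} to be Haar and independent for different $p$. The block of $H$ between $Z_0$ and the hubs has rank $k_A$ modulo $p$ with probability at least $1-p^{-m_0}$, by Step 3. Looking only at this block, choose $k_A$ hubs on which it is invertible. The $Z_0\times Z_0$ block vanishes modulo $p$, so the principal submatrix on $Z_0$ and these hubs is invertible.

Eliminate that submatrix. What remains is indexed by the cycles and by at least $m_0$ hubs. Its entries outside the block of the cycles are Haar and independent of that block, since the corrections to them involve only entries in the eliminated rows. For large $m_0$, Lemma~\ref{L:Limit} finishes the proof.
\end{proof}

\section{The limiting distributions}\label{S:Final}

For $d\in(1,\infty)$, form a random collection $\mathcal C_d$ of cycles as follows. Independently for each $\ell\ge3$, take a Poisson number of $\ell$-cycles with mean $d^\ell/2\ell$. Declare each vertex to be an anchor independently with probability $\beta=1-\mu/d$. Each cycle then has a pair $(\ell,g)$, defined as in Section~\ref{S:Haar}.

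A cycle of length $pj$ is $p$-special when its anchors all lie in one residue class modulo $p$. So the expected numbers of $p$-special cycles with and without anchors are, respectively,
\begin{equation}\label{E:Means}
\sum_{j\,:\,pj\ge3}\frac{(d\mu^{p-1})^j-\mu^{pj}}{2j}\qquad\text{and}\qquad\sum_{j\,:\,pj\ge3}\frac{\mu^{pj}}{2pj}.
\end{equation}
Both sums are finite, since $d\mu<1$.

\begin{theorem}\label{T:Full}
Let $\cP$ be a finite set of primes and let $\Gamma\in G(n,q)$. The groups with pairing $(S_{\Gamma,p})_{p\in\cP}$ converge jointly in distribution in each of the following cases.
\begin{enumerate}
\item Suppose $nq\to\infty$ and $n(1-q)-\theta_p(n)\to\infty$ for all $p\in\cP$. Then the limits are independent, with the laws \eqref{E:Haar}.
\item Suppose $nq\to d\in(1,\infty)$. Then the limits are conditionally independent given $\mathcal C_d$. The limit at $p$ has conditional law $\pi_p((\ell_i,g_i)_i)$, where $i$ runs over the $p$-special cycles of $\mathcal C_d$.
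\end{enumerate}
The same holds for the giant component, provided that in (2) the cycles without anchors are discarded.
\end{theorem}

\begin{proof}
The proposed limits are probability measures on a countable set. It therefore suffices to show that the limit inferior of the probability of each value $(G_p)_p$ is at least the proposed one. In case (1), split the sequence into regimes (II) and (III). The graph $\Gamma_0$ is whp plain by Proposition~\ref{P:Small}, so Proposition~\ref{P:Hubs} with $s=0$ gives the bound.

In case (2), fix $\Lambda$. Call a cycle \emph{relevant} if it has length at most $\Lambda$ and is $p$-special for some $p\in\cP$. Let $w_\Lambda$ be the expected number of relevant cycles in $\mathcal C_d$. By \eqref{E:Means}, it increases to a finite limit $w$ as $\Lambda\to\infty$.

Fix lengths $\ell_1,\dots,\ell_s$. The expected number of ordered tuples of disjoint cycles in $\Gamma$ with these lengths and with any given property is
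\begin{equation}\label{E:Palm}
(1+o(1))\prod_{i=1}^s\frac{d^{\ell_i}}{2\ell_i}\cdot\P\big(C_1,\dots,C_s\text{ have the property in }\Gamma\cup C_1\cup\dots\cup C_s\big),
\end{equation}
where the $C_i$ are uniformly random disjoint cycles. Their vertices are anchors asymptotically independently of each other and of $\Gamma$, each with probability $\beta$. Overlapping tuples contribute $o(1)$ to the factorial moments. So the number of relevant cycles in $G(n,q)$ is asymptotically Poisson with mean $w_\Lambda$.

Now apply \eqref{E:Palm} to the following property: $C_1,\dots,C_s$ are exactly the relevant cycles, and the sandpile group has Sylow subgroups $G_p$. We may evaluate the probability in $\Gamma_2$. Whp the marked vertices are at distance more than $\Lambda$ from one another. Whp they also avoid the short cycles of $\Gamma_0$ and the small components left when the edges of such a cycle are deleted. So whp the relevant cycles of $\Gamma_2$ are those of $\Gamma_0$, together with those $C_i$ whose anchors make them relevant.

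By Proposition~\ref{P:Small}, with probability at least $e^{-w_\Lambda}-O(\vartheta^\Lambda)-o(1)$ the graph $\Gamma_0$ has no relevant cycle and is plain. On this event we apply Proposition~\ref{P:Hubs}, with $\eps$ arbitrarily small. Divide by $s!$, and sum over $s\le s_0$, the lengths, and the relevant sets of anchors. This gives
$$
\liminf_{n\to\infty}\P(S_{\Gamma,p}\simeq G_p\text{ for all }p)\ge\E\Big(\mathbf 1_{s\le s_0}\prod_{p\in\cP}\pi_p(G_p)\Big)-O(e^w\vartheta^\Lambda).
$$
On the right, $s$ is the number of relevant cycles of $\mathcal C_d$, and each $\pi_p$ is formed from those that are $p$-special. Let $s_0\to\infty$ and then $\Lambda\to\infty$. The proof for the giant component is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Const}]
By Theorem~\ref{T:Full} and Lemma~\ref{L:Limit}, the limiting rank for the giant is the sum of $\rho_p$ and the number of $p$-special cycles with anchors, and these are independent. The latter number is Poisson, and the first sum in \eqref{E:Means} evaluates to the stated mean. Finally, $\P(\rho_p=0)=\prod_{i\ge1}(1-p^{1-2i})$.
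\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Range}]
Sufficiency follows from Theorem~\ref{T:Full}(1) by summing over pairings.

For necessity, we show that if either condition fails, then along a subsequence one of the following holds.
\begin{itemize}
\item The group $S_{\Gamma,p}$ is whp trivial.
\item We have $k(\Gamma)\ge X-2$ whp, where $X$ either is asymptotically Poisson with positive mean or tends to infinity in probability.
\end{itemize}
Each is incompatible with \eqref{E:Wood}, the second because $\P(\rho_p\ge r)=O(p^{-r(r+1)/2})$ decays faster than a Poisson tail. The subgraph counts below are routine applications of the method of moments.

If $nq\to0$, then $\Gamma$ is whp a forest. If $nq$ tends to a positive constant, let $X$ be the number of components that are cycles of length $2p$.

Otherwise, pass to a subsequence on which $n\equiv a\pmod p$ and $d=n(1-q)\le\theta_p(n)+O(1)$. Let $\Theta$ be the complement of $\Gamma$. Then $\Gamma$ is whp connected, and $L_\Gamma f=(a-L_\Theta)f-\sum_xf(x)$. If $L_\Theta$ has $X$ eigenvectors of eigenvalue $a$ with disjoint supports, then their combinations with sum zero are harmonic for $\Gamma$. Hence $k(\Gamma)\ge X-2$.

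Suppose $d$ is bounded away from $0$. Fix an $a$-tree with support size $s_a$ and with $j_a$ edges, and consider its copies in $\Theta$ that have no further edges at the support. Their expected number is of order $nd^{j_a}e^{-s_ad}$, which is bounded away from $0$. The largest number $X$ of disjoint copies behaves as required along a subsequence.

Finally, suppose $d\to0$, so that $\Theta$ is whp a forest. Let $t$ be the least number of vertices of a tree whose Laplacian has the eigenvalue $a$ over $\F_p$. If $nd^{t-1}$ does not tend to $0$, let $X$ count the components isomorphic to one such tree. If $nd^{t-1}\to0$, then whp all components of $\Theta$ have fewer than $t$ vertices, so $a-L_\Theta$ is invertible. Every harmonic function on $\Gamma$ is then constant, and $S_{\Gamma,p}$ is trivial.
\end{proof}

\end{document}
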